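\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem*{unnumthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{quest}{Question}

\newcommand\seq[1]{\langle #1\rangle}
\newcommand\rs{{\restriction}}
\newcommand\cat{{}^\frown}
\newcommand\cf{\operatorname{cf}}
\newcommand\cof{\operatorname{cof}}
\newcommand\dom{\operatorname{dom}}
\newcommand\tp{\operatorname{tp}}
\newcommand\rank{\operatorname{rank}}
\newcommand\FP{\mathrm{FP}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cT{\mathcal T}

\begin{document}

\title{Countable Sequences in Chang Models, and\\
Friedman's Property at $\omega_3$}
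\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two statements about $\omega_3$ whose known consistency proofs
use much more than a Woodin cardinal, and show that less than one strong
cardinal is enough. The first is Friedman's property.
\begin{unnumthm}
It is consistent, relative to the GCH and a cardinal $\mu$ which is
$(\mu+\omega+2)$-strong, that every stationary subset of
$\omega_3\cap\cof(\omega)$ contains a closed copy of $\omega_1$.
\end{unnumthm}
The second concerns ordinal definable sets.
\begin{unnumthm}
It is consistent, relative to the same hypothesis, that the $\omega$-club
filter on $\omega_3$ is an ultrafilter in $\HOD$.
\end{unnumthm}
Both results extend to successors of larger regular cardinals. They rest on a
study of countable sequences in the Chang models $L({}^\chi\kappa)$, over
which we force the axiom of choice.
\end{abstract}

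Friedman \cite{friedman} proved that a stationary subset of $\omega_1$ contains
closed sets of arbitrarily large countable order type. For a regular cardinal
$\kappa\ge\omega_2$, \emph{Friedman's property} $\FP(\kappa)$ is the next
statement of this kind: every stationary subset of $\kappa\cap\cof(\omega)$
contains a \emph{closed copy of $\omega_1$}, that is, the range of an
increasing continuous function on $\omega_1$. At $\omega_2$ it has the
consistency strength of a Mahlo cardinal, by work of Shelah
\cite[XI.7]{shelah}; see also \cite{jakob}. At $\omega_3$ there is a new
difficulty. The stationary set must reflect at an ordinal $\delta$ with
$\cf(\delta)<|\delta|$, and the covering theorems of Cox \cite{cox} show that
such reflection needs measurable cardinals of uncountable Mitchell order. In
the other direction, $\FP(\omega_3)$ follows from Martin's Maximum \cite{fms},
and Shelah \cite[XI.7]{shelah} forced it from supercompact cardinals. As far as
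we know it has been open whether $\FP(\omega_3)$, or even the reflection which
it implies, is consistent relative to anything weaker than a Woodin cardinal.
We show that it is.

\begin{mainthm}[\ref{fp-thm}]\label{thmA}
Assume the GCH, let $\mu$ be $(\mu+\omega+2)$-strong, and put
$\kappa=\mu^{+\omega+2}$. Let $\chi$ be regular with $\omega_2\le\chi<\mu$.
Then $L({}^\chi\kappa)$ has a generic extension, with the same bounded subsets
of $\chi$ as $V$, which satisfies ZFC, the GCH, $\kappa=\chi^+$ and
$\FP(\kappa)$.
\end{mainthm}

For $\chi=\omega_2$ we get a model in which every stationary subset of
$\omega_3\cap\cof(\omega)$ reflects at a point of cofinality $\omega_1$. In the
same model, every partition of $\omega_3$ into $\omega_2$ pieces has a piece
containing a closed copy of $\omega_1$. This is one of the topological
pigeonhole principles which Hilton \cite{hilton} derives from Shelah's use of
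supercompactness. We do not prove a matching lower bound, so the exact strength
of these statements remains undetermined.

Ben-Neria and Hayut \cite{bh} used sequences of measures to make the club
filter on a successor of a regular cardinal an intersection of few measures of
$\HOD$. They asked whether the $\omega$-club filter on a cardinal above
$\omega_2$ can be a single measure of $\HOD$. This was shown to be consistent
by Aksornthong, Gappo, Holland and Sargsyan \cite{aghs} for $\omega_3$, and by
Blue, Larson and Sargsyan \cite{bls} for all uncountable regular cardinals at
once. Both proofs force over models of strong determinacy axioms. For a single
successor of a regular cardinal we need much less.

\begin{mainthm}[\ref{hod-thm}]\label{thmB}
Under the hypothesis of theorem~\ref{thmA} there is a generic extension of an
inner model, with the same bounded subsets of $\chi$ as $V$, in which ZFC
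holds, $\kappa=\chi^+$, and the $\omega$-club filter on $\kappa$ is an
ultrafilter in $\HOD$.
\end{mainthm}

Behind theorem~\ref{thmA} is a dichotomy, theorem~\ref{dichotomy}, for the sets
of countable sequences which lie in $L({}^\chi\kappa)$. Roughly, such a set
either contains all the branches of a tree which splits unboundedly in $\kappa$
at every node, or contains no sequence which is sufficiently spread out along a
club. This resembles Kechris's dichotomy for superperfect sets \cite{kechris}.
The proof uses an idea of Gitik \cite{hidden,blowing}: sequences of extenders
whose types agree more and more closely cannot be told apart by their Prikry
sequences. Mitchell \cite{mitchell} used Gitik's forcing in this way to obtain
indiscernibles for $L({}^\omega\mathrm{Ord})$. Our main lemma is a form of the
same idea for sequences of any length $\chi<\mu$. Since we let the lengths of
the extenders vary, we only need iterations of length $\omega$.

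Section~1 fixes notation and collects facts about iterated ultrapowers and
Chang models. Section~2 proves the main lemma and the dichotomy. The two
consistency results are proved in section~3, and section~4 lists some
questions. No core model theory is used in the proofs.

\section{Introduction and Notation}

We write ${}^AB$ for the set of functions from $A$ to $B$, and $\cof(\omega)$
for the class of ordinals of cofinality $\omega$. The \emph{$\omega$-club
filter} on $\kappa$ is generated by the sets $D\cap\cof(\omega)$ with $D$ club
in $\kappa$. In forcing, $p\le q$ means that $p$ is stronger. The least inner
model of ZF which has $y$ as a member is $L(y)$. We call a formula
\emph{absolute} if it has the form ``$L(y)\models\psi(y)$'', where $y$ is the
tuple of its variables. Such a formula has the same truth value in all
transitive models of ZF containing $y$ and the ordinals.

\subsection{Extenders}

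Fix a measurable cardinal $\mu$. By an \emph{extender} we mean the restriction
$E$ to $\mathcal P(V_\mu)$ of an elementary embedding $j_E\colon V\to M_E$ with
critical point $\mu$, where $M_E$ is transitive and closed under
$\mu$-sequences, and every member of $M_E$ has the form $j_E(f)(s)$ with
$\dom f=V_\mu$ and $s\in j_E(V_\mu)$. The members of $j_E(V_\mu)$ are the
\emph{seeds} of $E$. A sequence of seeds of length at most $\mu$ is again a
seed. Each seed $s$ gives an ultrafilter
\[
U(E,s)=\{X\subseteq V_\mu:s\in j_E(X)\}.
\]

Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] $\kappa$ is a regular cardinal larger than $|V_{\mu+\omega}|$,
$|\beta|^\mu<\kappa$ for all $\beta<\kappa$, and every member of $H_\kappa$ is a
seed of some extender in $H_\kappa$.
\end{itemize}

\begin{prop}\label{H-holds}
If the GCH holds and $\mu$ is $(\mu+\omega+2)$-strong, then {\rm(H)} holds for
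$\kappa=\mu^{+\omega+2}$.
\end{prop}
\begin{proof}
Let $\lambda=\mu^{+\omega+1}=|V_{\mu+\omega+1}|$, so that
$\lambda^\mu=\lambda$. Let $k\colon V\to M$ have critical point $\mu$, with
$V_{\mu+\omega+2}\subseteq M$. Then $H_\kappa\subseteq M$, and hence
$H_\kappa\subseteq k(V_\mu)$. Given $a\in H_\kappa$, choose a transitive set $X$
of size $\lambda$ with $a,\mu\in X$ and ${}^\mu X\subseteq X$. The sets
$k(f)(s)$ with $s\in X$ form an elementary submodel of $M$. It is closed under
$\mu$-sequences, because
$\seq{k(f_\xi)(s_\xi):\xi<\mu}=k(F)(\seq{s_\xi:\xi<\mu})$ where
$F(u)=\seq{f_\xi(u(\xi)):\xi\in\dom u}$. Its transitive collapse gives an
extender with at most $\lambda$ seeds, one of which is $a$.
\end{proof}

From now on we assume (H), and all extenders are members of $H_\kappa$. Let
$\Gamma$ be the class of strong limit cardinals of cofinality greater than
$\kappa$. The embedding $j_E$ is continuous at ordinals of cofinality greater
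than $\mu$, and $|j_E(\beta)|\le|\beta|^\mu\cdot|j_E(V_\mu)|$. So it fixes
$\kappa$ and every member of $\Gamma$. In particular (H) holds in $M_E$ for
$j_E(\mu)$ and the same $\kappa$.

\subsection{Iterations and Threads}

A sequence $\vec E=\seq{E_n:n<\omega}$ of extenders determines an iteration:
$N_0=V$, and $N_{n+1}$ is the ultrapower of $N_n$ by $j_{0,n}(E_n)$. Thus
$j_{0,n+1}=j_{0,n}\circ j_{E_n}$, and each $N_n$ is closed under
$\mu$-sequences. The direct limit $N$ is well founded, as for any linear
iteration by internal countably closed ultrapowers. We write $j$ for
$j_{0,\omega}\colon V\to N$. The critical point of $j_{n,\omega}$ is
$\mu_n=j_{0,n}(\mu)$, and we have $\mu_{n+1}\ge j_{E_n}(\mu)$ and
$j(\mu)=\sup_n\mu_n<\kappa$.

A \emph{seed sequence} for $\vec E$ is a sequence $\vec s$ in which each $s_n$
is a seed of $E_n$. We put $x_{\vec s}(n)=j_{0,n}(s_n)$.

\begin{lemma}\label{rep}
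Suppose that $\chi<\mu$ and $a_\zeta\in N_{n_\zeta}$ for $\zeta<\chi$. Then
there are a seed sequence $\vec s$ and functions $f_\zeta$ such that
$a_\zeta=j_{0,n_\zeta}(f_\zeta)(x_{\vec s}\rs n_\zeta)$ for all $\zeta<\chi$.
\end{lemma}
\begin{proof}
Since $\chi$ seeds can be combined into one, it is enough to treat a single
$a\in N_n$. We use induction on $n$. If $a\in N_{n+1}\subseteq N_n$, write
$a=j_{0,n}(g)(x_{\vec s}\rs n)$. We may assume that the values of $g$ lie in
$M_{E_n}$. The domain of $g$ has size at most $\mu$, so $g\in M_{E_n}$, and we
can choose $s_n$ and $h$ with $g=j_{E_n}(h)(s_n)$. Then
$a=j_{0,n+1}(h)(x_{\vec s}(n))(x_{\vec s}\rs n)$.
\end{proof}

Thus every member of $N$ has the form $j(f)(u)$ with $u\in j(V_\mu)$. As
before, it follows that $j$ fixes $\kappa$ and the members of $\Gamma$.

Call a member of $N$ \emph{$n$-old} if it is in the range of $j_{n,\omega}$.
The $n$-old members of $j(V_\mu)$ are just the members of $j_{0,n}(V_\mu)$. If
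$\sigma\in N$ is an $n$-old seed sequence for $j(\vec E)$, put
$\sigma[n]=j_{n,\omega}^{-1}(\sigma(n))$. This is a seed of $j_{0,n}(E_n)$, so
it is an $(n+1)$-old member of $j(V_\mu)$. The sequence $n\mapsto\sigma[n]$ is
defined for all large $n$, and we call it the \emph{thread} of $\sigma$. These
are the sequences of indiscernibles for generators studied in
\cite{gm,mitchell}. The thread of $j(\vec s)$ is $x_{\vec s}$. If $\sigma$ and
$X\subseteq j(V_\mu)$ are $n$-old then
\begin{equation}\label{thread}
X\in U(j(E_n),\sigma(n))^N\iff\sigma[n]\in X,
\end{equation}
since both sides say that $\sigma[n]\in j_{n,n+1}(j_{n,\omega}^{-1}(X))$.

\subsection{The Chang Models}

Let $\chi<\mu$ be an infinite cardinal, and put
\[
\Omega={}^\chi\kappa,\qquad W=L(\Omega),\qquad Z=V_\kappa\cap W,\qquad
Z_\beta=V_\beta\cap W.
\]
Then $W=L(Z)$. These objects are computed correctly in each $M_E$ and each
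$N_n$, although not in $N$. So if $z\in Z$ is given, we can arrange that
$z\in V_\mu$ by replacing $V$ and $\mu$ with $M_E$ and $j_E(\mu)$ for a suitable
$E$. The members of $\Gamma$ belong to $\Gamma$ as defined in $M_E$. We refer
to this step as \emph{passing to an ultrapower}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $|Z_\beta|<\kappa$ for $\beta<\kappa$.
\item ${}^\chi Z\subseteq Z$.
\item Every subset of $Z$ in $W$ is definable in some $L_\theta(Z)$, with
$\theta\in\Gamma$, from $Z$, a member of $Z$ and finitely many members of
$\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause~(1) holds because $Z_\beta\subseteq j_E(V_\mu)$ whenever
$j_E(\mu)>\beta$.

For clause~(2), let $y\in Z_\beta\cap L_\theta(\Omega)$. Take an elementary
submodel $X$ of a large $H_\lambda$ with $|X|<\kappa$,
${}^\chi X\subseteq X$, $X\cap\kappa=\bar\kappa\in\kappa$ and
$Z_\beta\cup\{\Omega,\theta\}\subseteq X$. Collapsing $X$ shows that
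$y\in L_{\bar\theta}({}^\chi\bar\kappa)$ for some $\bar\theta<\kappa$. It
follows that $W$ contains a map from $\Omega$ onto $Z$. This is enough, since
every $\chi$-sequence of members of $\Omega$ is in $W$.

For clause~(3), let $Y\subseteq Z$ be in $W$. Choose $\theta\in\Gamma$ such that
$Y\in L_\theta(Z)$ and $\Gamma\cap\theta$ has order type $\theta$. The sets
definable in $L_\theta(Z)$ from members of $Z\cup\{Z\}\cup(\Gamma\cap\theta)$
form an elementary submodel, since every member of $L_\theta(Z)$ is definable
there from $Z$, an ordinal and a member of $Z$. This submodel collapses onto
$L_\theta(Z)$ by a map which fixes its subsets of $Z$. So it contains $Y$.
\end{proof}

\section{A Dichotomy for Countable Sequences}

Let $Y$ be a set of $\omega$-sequences from $\kappa\times Z$. In round $n$ of
the game $\cG(Y)$, player~I plays an ordinal $\beta_n<\kappa$ and player~II
replies with a pair $y_n=(\delta_n,a_n)\in\kappa\times Z$ such that
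$\delta_n>\beta_n$. Player~II wins if $\seq{y_n:n<\omega}\in Y$. If
$D\subseteq\kappa$, we say that a sequence of pairs $y_n=(\delta_n,a_n)$ is
\emph{$D$-separated} if $\delta_n\in D$ for all $n$, and $y_m\in V_{\delta_n}$
whenever $m<n$.

\begin{theorem}\label{dichotomy}
If $Y\in W$ then either player~II has a winning strategy in $\cG(Y)$, or there
is a club $D\subseteq\kappa$ such that no member of $Y$ is $D$-separated.
\end{theorem}

The strategy and the club are found in $V$. We do not claim that they are
in~$W$.

\begin{defin}
For a finite tuple $s$ of seeds of $E$, let $\tp_0(E,s)=U(E,s)$ and
\[
\tp_{k+1}(E,s)=\bigl(\tp_k(E,s),\
\{\tp_k(E,s\cat r):r\text{ is a seed of }E\}\bigr).
\]
A single seed is treated as a tuple of length one.
\end{defin}

All of these types are members of $V_{\mu+\omega}$, so there are fewer than
$\kappa$ of them.

\begin{lemma}[Main Lemma]\label{main}
Let $\vec s$ and $\vec s\,'$ be seed sequences for $\vec E$ and $\vec E'$, and
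let $j$ and $j'$ be the two limit embeddings. Suppose that
$\tp_n(E_n,s_n)=\tp_n(E'_n,s'_n)$ for all $n$. Then for every set $a$ and every
absolute formula $\phi$,
\[
\phi(\Omega,j(a),x_{\vec s})\iff\phi(\Omega,j'(a),x_{\vec s\,'}).
\]
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of theorem~\ref{dichotomy}, assuming lemma~\ref{main}]
By lemma~\ref{basic}, $Y$ is a subset of $Z$, and is defined by an absolute
formula from $\Omega$, some $z\in Z$ and members of $\Gamma$. Either
alternative of the theorem is true in $V$ if it is true in some $M_E$, because
$M_E$ is closed under countable sequences. So we may pass to an ultrapower and
assume that $z\in V_\mu$. Now every limit embedding $j$ fixes $z$ and the
ordinal parameters.

An \emph{index} is a sequence $\iota=\seq{(f_n,\vartheta_n):n<\omega}$, where
$f_n\colon{}^{n+1}V_\mu\to V_\mu$ and $\vartheta_n\in V_{\mu+\omega}$. There are
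fewer than $\kappa$ indices. Say that $(\vec E,\vec s)$ \emph{fits} $\iota$ if
$\tp_n(E_n,s_n)=\vartheta_n$ for all $n$. Its \emph{outcome} is then the
sequence
\[
y_n=j(f_n)(x_{\vec s}\rs(n+1))=j_{0,n+1}(f_n)(x_{\vec s}\rs(n+1)).
\]
Note that $y_n$ depends only on $\seq{(E_m,s_m):m\le n}$. Call $\iota$
\emph{positive} if some pair which fits it has its outcome in $Y$. By the main
lemma, every pair which fits a positive index has its outcome in $Y$.

For each positive $\iota$ consider the following auxiliary game. In round $n$,
player~I plays $\beta_n<\kappa$. Player~II plays $(E_n,s_n)$ with
$\tp_n(E_n,s_n)=\vartheta_n$, such that $y_n$ is a pair whose first coordinate
is an ordinal greater than $\beta_n$. Player~II wins if she can always move.
The game is closed, so it is determined. If II has a winning strategy for some
positive $\iota$, then she wins $\cG(Y)$ by playing the outcome.

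Otherwise fix a winning strategy $\Sigma_\iota$ for I, for each positive
$\iota$. Fix also, for each $\beta<\kappa$, an extender $E(\beta)$ with
$j_{E(\beta)}(\mu)>\beta$. Let $D$ be the set of limit ordinals $\delta<\kappa$
such that every $\Sigma_\iota$ plays below $\delta$ at every position whose
extenders are among the $E(\beta)$ with $\beta<\delta$. Each extender has fewer
than $\kappa$ seeds, so $D$ is club.

Suppose that $\seq{y_n:n<\omega}\in Y$ is $D$-separated, where
$y_n=(\delta_n,a_n)$. Let $E_n=E(\rank y_n)$. Since $y_n\in W\subseteq N_{n+1}$
and $\rank y_n<\mu_{n+1}$, we have $y_n\in j_{0,n+1}(V_\mu)$. By
lemma~\ref{rep} there are $\vec s$ and an index $\iota$ such that
$(\vec E,\vec s)$ fits $\iota$ and has outcome $\seq{y_n:n<\omega}$. Thus
$\iota$ is positive. Let II play the pairs $(E_n,s_n)$ against $\Sigma_\iota$.
In round $n$ the move of $\Sigma_\iota$ is below $\delta_n$, because
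$\delta_n\in D$ and $\rank y_m<\delta_n$ for $m<n$. So all the moves of II are
legal, which is a contradiction.
\end{proof}

The rest of this section is the proof of the main lemma. We define a forcing
which adds $\Omega$ to $N$, and then show that it depends, in the relevant
sense, only on the types.

\begin{defin}
A condition in $Q=Q(\vec E,\vec s)$ is a triple $(\sigma,t,T)$ such that for
some $m<\omega$:
\begin{enumerate}
\item $\sigma=(\sigma^0,\dots,\sigma^m)$ is a tuple of seed sequences for
$\vec E$, with $\sigma^0=\vec s$. We also regard $\sigma$ as the single seed
sequence with $\sigma(n)=(\sigma^0(n),\dots,\sigma^m(n))$.
\item The \emph{stem} $t$ is a finite sequence, of length at least $m$, of
\emph{rows}, that is, of $(m+1)$-tuples from $V_\mu$.
\item $T$ is a tree of finite sequences of rows, all comparable with $t$, and
$t\in T$. If $u\in T$ extends $t$ then
$\{v:u\cat v\in T\}\in U(E_{|u|},\sigma(|u|))$.
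\end{enumerate}
We put $(\sigma',t',T')\le(\sigma,t,T)$ if the tuple $\sigma'$ extends
$\sigma$, $|t'|\ge|t|$, and $T'$ \emph{projects} into $T$ when the new columns
are deleted.
\end{defin}

Any seed sequence can be appended to $\sigma$, by lengthening the stem if
necessary and filling the new column of the stem arbitrarily. So a generic
filter $G$ gives a list $\seq{\sigma^i:i<\omega}$ of all the seed sequences,
and the stems in $G$ build columns $x^i\colon\omega\to V_\mu$. Let $\Omega^G$ be
the set of all sequences
\[
\seq{f_\zeta(x^i\rs n_\zeta):\zeta<\chi},
\]
where $i<\omega$, $f_\zeta\colon{}^{n_\zeta}V_\mu\to\kappa$, and
$\seq{(n_\zeta,f_\zeta):\zeta<\chi}$ is in the ground model. We write
$\dot\Omega$ and $\dot x^0$ for the names of $\Omega^G$ and $x^0$.

A \emph{realization} of a condition $q=(\sigma,t,T)$ of $j(Q)$ is an infinite
branch $y\in V$ of $T$ such that $y(n)=\sigma[n]$ for all large $n$. Induction
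using \eqref{thread} shows:
\begin{itemize}
\item[$(*)$] If $q$ and $u\in T$ are $n$-old and $|u|=n\ge|t|$, then
$u\cat\seq{\sigma[k]:k\ge n}$ is a realization of $q$.
\end{itemize}
If $q$ is $n$-old and $n\ge|t|$, then such a node $u$ exists by elementarity.
So every condition has a realization.

\begin{lemma}\label{dense}
Let $y$ realize $q\in j(Q)$, and let $D\in N$ be dense in $j(Q)$. Then some
$q'\le q$ in $D$ has a realization which projects to $y$.
\end{lemma}
\begin{proof}
Let $q=(\sigma,t,T)$. In $N$ we assign ranks to the nodes of $T$ which extend
$t$. A node has rank $0$ if it is the projection of the stem of some $q'\le q$
in $D$. A node has rank at most $\gamma$ if almost all of its immediate
successors have rank less than $\gamma$.

Every such node has a rank. Indeed, if a node has no rank then almost all of
its immediate successors have no rank. So from a node $u$ without a rank we get
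a condition $(\sigma,u,T^*)\le q$ in which no node extending $u$ has a rank.
This is absurd, since that condition has an extension in $D$.

For all large $n$, the sets $q$, $D$ and $y\rs n$ are $n$-old, and
$y(k)=\sigma[k]$ for $k\ge n$. For these $n$, \eqref{thread} shows that
$y\rs(n+1)$ has smaller rank than $y\rs n$ unless $y\rs n$ has rank $0$. So
$y\rs n$ has rank $0$ for one of them. By elementarity there is an $n$-old
witness $q'$. Now apply $(*)$ to $q'$ and its stem.
\end{proof}

\begin{lemma}\label{real}
Let $y$ realize $q\in j(Q)$. In a generic extension of $V$ there is an
$N$-generic filter $G\subseteq j(Q)$ such that $q\in G$, $\Omega^G=\Omega$, and
$x^0$ is the first column of $y$.
\end{lemma}
\begin{proof}
Force over $V$ with the pairs $(q',y')$ in which $y'$ realizes $q'$, below
$(q,y)$. An extension strengthens the condition and has a realization which
projects to the old one. By lemma~\ref{dense} the first coordinates generate an
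$N$-generic filter $G$. Each column $x^i$ is a column of some realization. So it
belongs to $V$, and eventually agrees with the thread of $\sigma^i$. In
particular $\Omega^G\subseteq\Omega$.

Conversely, let $z\in\Omega$. By lemma~\ref{rep} there is a seed sequence
$\vec r$ with $z(\zeta)=j(f_\zeta)(x_{\vec r}\rs n_\zeta)$ for $\zeta<\chi$.
The sequence $\seq{(n_\zeta,j(f_\zeta)):\zeta<\chi}$ is in $N$, as $\chi<\mu$.
For some $i$ we have $\sigma^i=j(\vec r)$, and then $x^i$ differs from
$x_{\vec r}$ in only finitely many places. We can correct for these by changing
the functions in $N$. Thus $z\in\Omega^G$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{main}]
Let $B$ be the set of first columns of stems of conditions in $Q$ which force
$\phi(\dot\Omega,\check a,\dot x^0)$. Write $x$ for $x_{\vec s}$. We show first
that
\begin{equation}\label{truth}
\phi(\Omega,j(a),x)\iff x\rs n\in j(B)\text{ for some }n.
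\end{equation}
If $x\rs n\in j(B)$ then there is an $n$-old witness, since $x\rs n$ is $n$-old.
By $(*)$ the witness has a realization with first column $x$, and
lemma~\ref{real} gives $\phi(\Omega,j(a),x)$. For the converse, note that the
single column $x$ realizes the weakest condition of $j(Q)$. By
lemma~\ref{dense}, some condition which decides the formula has a realization
with first column $x$. If $\phi(\Omega,j(a),x)$ is true then by
lemma~\ref{real} this condition forces it, and its stem shows that
$x\rs n\in j(B)$ for some $n$.

By \eqref{thread}, $x\rs n\in j(B)$ if and only if $B\cap{}^nV_\mu$ belongs to
the iterated product of the ultrafilters $U(E_k,s_k)$ for $k<n$. These
ultrafilters are the same for $(\vec E',\vec s\,')$. So by \eqref{truth} it is
enough to show that $Q'=Q(\vec E',\vec s\,')$ gives the same set $B$.

Say that tuples $\sigma$ and $\sigma'$ of length $m+1$, for $Q$ and $Q'$
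respectively, \emph{match} if
\[
\tp_{n-m}(E_n,\sigma(n))=\tp_{n-m}(E'_n,\sigma'(n))\qquad\text{for all }n\ge m.
\]
The tuples $(\vec s)$ and $(\vec s\,')$ match by hypothesis. If $\sigma$ and
$\sigma'$ match and a seed sequence is appended to either of them, then one can
be appended to the other so that they still match: use the definition of the
types for $n\ge m+1$, and choose the seeds arbitrarily for $n\le m$.

Let $Q^*$ consist of the quadruples $(\sigma,\sigma',t,T)$ such that $\sigma$
and $\sigma'$ match and $(\sigma,t,T)\in Q$. Since $|t|\ge m$, the ultrafilters
used above the stem agree, so $(\sigma',t,T)\in Q'$ as well. Order $Q^*$ by
extension in both $Q$ and $Q'$. By the last paragraph, each of the natural maps
from $Q^*$ to $Q$ and $Q'$ is onto, and any extension of the image of a
quadruple is the image of an extension of that quadruple. Hence a generic
filter on $Q^*$ induces generic filters $G$ on $Q$ and $G'$ on $Q'$. They have
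the same columns, so $\Omega^G=\Omega^{G'}$. It follows that if
$(\sigma,\sigma',t,T)\in Q^*$, then $(\sigma,t,T)$ forces
$\phi(\dot\Omega,\check a,\dot x^0)$ if and only if $(\sigma',t,T)$ does. Thus
$Q$ and $Q'$ give the same set $B$.
\end{proof}

\section{Applications}

In this section $\chi$ is regular and $\omega_2\le\chi<\mu$. In view of
proposition~\ref{H-holds}, the next theorem includes theorem~\ref{thmA}.

\begin{theorem}\label{fp-thm}
The model $W$ has a generic extension, with the same bounded subsets of $\chi$
as $V$, which satisfies ZFC, $\kappa=\chi^+$ and $\FP(\kappa)$. If the GCH
holds in $V$ then it holds in this extension.
\end{theorem}

The forcing has two steps. The first is a Levy collapse. Let $P$ be the set of
partial functions $p$ on $(\kappa\setminus\{0\})\times\chi$, of size less than
$\chi$, such that $p(\beta,\zeta)\in Z_\beta$. We say that $p$ \emph{uses}
$\beta$ if some $(\beta,\zeta)$ is in its domain, and we write $p\rs I$ for
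$p\rs(I\times\chi)$. By lemma~\ref{basic}, $P\subseteq Z$ and $P\in W$, and $P$
is weakly homogeneous in $W$. In $V$ it is ${<}\chi$-closed, and it has the
$\kappa$-chain condition by a $\Delta$-system argument.

Let $g$ be $P$-generic over $V$. We also write $g$ for the generic function. In
$W[g]$ the set $Z$ has size $\kappa$, so $W[g]=L[A]$ for some
$A\subseteq\kappa$. Thus $W[g]$ satisfies ZFC, and it has a well-ordering
definable from $g$, to which the word ``least'' will refer. Also
$2^\chi=\chi^+=\kappa$ in $W[g]$, since this is true in $V[g]$ and each
$\beta<\kappa$ has size at most $\chi$ in $W[g]$.

The second step destroys the counterexamples to $\FP(\kappa)$, as in Harrington
and Shelah \cite{hs}. In $W[g]$ we define forcings $R_\beta$ for
$\beta\le\kappa^+$, and $R_\gamma$-names $\dot S_\gamma$ for subsets of
$\kappa\cap\cof(\omega)$. A condition in $R_\beta$ is a function $r$ such that
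\begin{enumerate}
\item $\dom r\subseteq\beta$ and $|\dom r|\le\chi$, and
\item for $\gamma\in\dom r$, the set $r(\gamma)$ is a nonempty closed bounded
subset of $\kappa$, and $r\rs\gamma$ forces that it is disjoint from
$\dot S_\gamma$.
\end{enumerate}
We put $r'\le r$ if $\dom r'\supseteq\dom r$ and $r'(\gamma)$ end-extends
$r(\gamma)$ for $\gamma\in\dom r$. If $r\in R_\beta$ and $s\le r\rs\gamma$ in
$R_\gamma$, then $s\cup r\rs[\gamma,\beta)$ is a condition. We may always
end-extend $r(\gamma)$ by a successor ordinal.

Since $\kappa^\chi=\kappa$, each $R_\beta$ with $\beta<\kappa^+$ has size at
most $\kappa$, and $R_{\kappa^+}$ has the $\kappa^+$-chain condition. So we can
arrange, using least choices throughout, that every nice $R_{\kappa^+}$-name
$\dot X$ for a subset of $\kappa\cap\cof(\omega)$ is considered at some stage
$\gamma$ at which it is an $R_\gamma$-name. We let $\dot S_\gamma$ name $\dot X$
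if $\dot X$ includes no closed copy of $\omega_1$ belonging to $W[g]$, and the
empty set otherwise.

We have to show that the iteration adds no $\chi$-sequences. The clubs which
we need for this lie in $V$, so we will work in $V$ with $P$-names from $W$.
Fix $\beta^*<(\kappa^+)^{W[g]}$; by homogeneity this bound does not depend on
$g$. Let $e\colon\beta^*\to\kappa$ be the least injection in $W[g]$, and
identify $r\in R_{\beta^*}$ with the bounded subset
$\{(e(\gamma),\nu):\nu\in r(\gamma)\}$ of $\kappa\times\kappa$. For
$\gamma\le\beta^*$, let $\cT_\gamma$ be the set of $P$-names in $Z$ which are
forced by the empty condition to be in $R_\gamma$. For such names,
$\rho'\le\rho$ means that this relation is forced by the empty condition.

Any member of $R_\gamma$ which is defined in $W[g]$, from $g$ and parameters in
$W$, has a name in $\cT_\gamma$. To see this, use the chain condition to find
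$\beta<\kappa$ such that the set defined is forced to be included in
$\beta\times\beta$, and membership of each pair is decided by a maximal
antichain included in $Z_\beta$. Then take the set of $(\check u,p)$ such that
$p\in Z_\beta$ forces $u$ into the set. We will use this without comment,
together with the fact that every sequence from $\cT_\gamma$ of length at most
$\chi$ belongs to $W$.

\begin{defin}
A \emph{tactic for $\gamma$} is a function $\rho\mapsto\rho^+$ from
$\cT_\gamma$ to itself, in $V$, with the following properties. First,
$\rho^+\le\rho$. Second, if $\lambda\le\chi$ is a limit ordinal and
$\seq{\rho_i:i<\lambda}$ satisfies $\rho_{i'}\le\rho_i^+$ whenever $i<i'$, then
the sequence has a lower bound in $\cT_\gamma$.
\end{defin}

\begin{lemma}\label{tactic}
There is a tactic for every $\beta\le\beta^*$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{fp-thm}, assuming lemma~\ref{tactic}]
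Suppose that we are given $\rho_0\in\cT_{\beta^*}$, and a name in $W$ for a
sequence $\seq{D_i:i<\chi}$ of dense open subsets of $R_{\beta^*}$. Let
$\rho_{i+1}$ name the least member of $D_i$ below $\rho_i^+$, and take lower
bounds at limits. Then $\rho_\chi$ names an extension of $\rho_0$ in
$\bigcap_iD_i$. So $R_{\beta^*}$ adds no $\chi$-sequences to $W[g]$. Since
$\beta^*$ was arbitrary, the same is true of $R_{\kappa^+}$ by its chain
condition.

Let $H$ be $R_{\kappa^+}$-generic over $W[g]$. Then $W[g][H]$ has the same
bounded subsets of $\chi$ as $V$, and $\kappa=\chi^+$ there. If
$S\subseteq\kappa\cap\cof(\omega)$ contains no closed copy of $\omega_1$ in
$W[g][H]$, then $S=\dot S_\gamma^H$ for some $\gamma$. The union of the sets
$r(\gamma)$ for $r\in H$ is then a club disjoint from $S$. So $\FP(\kappa)$
holds. If the GCH holds in $V$ then it holds in $W[g]=L[A]$, and counting nice
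names shows that it holds in $W[g][H]$.
\end{proof}

We prove lemma~\ref{tactic} by induction on $\beta$. In subsection~3.1 we use
the dichotomy to show that certain descending sequences of conditions cannot
have their supremum in $\dot S_\gamma$. In subsection~3.2 we construct a tactic
which produces only such sequences.

\subsection{Building a Closed Copy}

For $0<\delta<\kappa$ let $c_\delta$ be the result of interpreting the set
$g(\delta,0)$, as a $P$-name, by $g$. If $p$ does not use $\delta$, then we can
extend $p$ so that $c_\delta$ is the value of any name in $Z_\delta$ that we
wish.

\begin{defin}
Let $r,s\in R_{\beta^*}$ and $\gamma\le\beta^*$. We say that $r$ \emph{answers
$\delta$ over $s$ at $\gamma$} if $r\rs\gamma\le s\rs\gamma$, and in addition
$r\rs\gamma\le c_\delta$ provided that $c_\delta$ is a member of $R_\gamma$
compatible with $s\rs\gamma$.
\end{defin}

For every $s\in R_\gamma$ there is such an $r\in R_\gamma$. The relation is
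preserved if $r\rs\gamma$ is strengthened. It is also preserved if $\gamma$ is
replaced by some $\gamma_0<\gamma$, because a member of $R_{\gamma_0}$ which is
compatible with $s\rs\gamma_0$ is compatible with $s\rs\gamma$.

\begin{defin}
Let $\gamma<\beta^*$. A triple
$(p,\seq{\delta_n:n<\omega},\seq{\tau_n:n<\omega})$ is \emph{$\gamma$-bad} if
the ordinals $\delta_n<\kappa$ are increasing, $p\in P$ uses none of them, each
$\tau_n$ is in $\cT_{\beta^*}$, and $p$ forces that
\begin{enumerate}
\item $\tau_{n+1}$ answers $\delta_n$ over $\tau_n$ at $\gamma$, for every $n$,
and
\item some member of $R_\gamma$ below all of the $\tau_n\rs\gamma$ forces that
$\sup_n\delta_n\in\dot S_\gamma$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{nobad}
Suppose that $\gamma<\beta^*$ and there is a tactic for $\gamma$. Then there is
a club $D_\gamma\subseteq\kappa$ such that no $\gamma$-bad triple satisfies
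$\delta_n\in D_\gamma$, $\cf(\delta_n)\ge\chi$ and $\tau_n\in Z_{\delta_n}$ for
all $n$.
\end{lemma}
\begin{proof}
For $p_*\in P$ and $\tau_0\in\cT_{\beta^*}$, let $Y(p_*,\tau_0)$ be the set of
sequences
\[
y_n=\bigl(\delta_n,(p\rs[\delta_n,\delta_{n+1}),\tau_{n+1})\bigr)
\]
which come from $\gamma$-bad triples with this first name $\tau_0$ and with
$p\rs\delta_0=p_*$. This set belongs to $W$.

\begin{claim}
Player~II has no winning strategy in $\cG(Y(p_*,\tau_0))$.
\end{claim}

Given the claim, theorem~\ref{dichotomy} provides a club $D(p_*,\tau_0)$ for
each pair. Let $D_\gamma$ be the set of limit ordinals $\delta$ which belong to
$D(p_*,\tau_0)$ for all $p_*,\tau_0\in Z_\delta$. This is club by
lemma~\ref{basic}(1). If there were a bad triple as in the statement of the
lemma, then $p\rs\delta_n\in Z_{\delta_n}$ for all $n$, since
$\cf(\delta_n)\ge\chi>|p|$. So it would give a $D(p_*,\tau_0)$-separated member
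of $Y(p_*,\tau_0)$, where $p_*=p\rs\delta_0$, which is impossible.

To prove the claim, suppose that II has a winning strategy. We will interleave
$\omega_1$ many plays, using the unused coordinates $\delta_n$ to insert each
play into the others. Choose a function $\pi$ which assigns to each countable
successor ordinal $t$ a smaller ordinal $\pi(t)$, either $0$ or a successor. We
require that on each interval $(\lambda,\lambda+\omega)$, with $\lambda$ zero or
a limit, every permitted value below $\lambda+\omega$ is taken infinitely
often. Then every countable limit ordinal is the supremum of a \emph{branch},
that is, of a sequence $t_0<t_1<\cdots$ with $\pi(t_0)=0$ and
$\pi(t_{n+1})=t_n$.

We define $p_t\in P$ and $\rho_t\in\cT_\gamma$ for $t<\omega_1$, in such a way
that $\rho_{t'}\le\rho_t^+$ for $t<t'$. Let $p_0=p_*$, and let $\rho_0$ name
$\tau_0\rs\gamma$.

Suppose that $t=u+1$. Choose $\beta_t<\kappa$ larger than the ranks of
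$\rho_u^+$ and of everything chosen so far. Iterating $\pi$ from $t$ gives a
finite set of successor ordinals, including $t$. Let I play the corresponding
ordinals $\beta_{t'}$ in increasing order, and let $(\delta_t,(q_t,\tau_t))$ be
the last reply of the strategy. Since the strategy is winning,
$\tau_t\in\cT_{\beta^*}$, and $q_t$ is a member of $P$ which uses only ordinals
above $\delta_t$. Let $p_t$ be $q_t$ together with the value $\rho_u^+$ at
$(\delta_t,0)$. Let $\rho_t$ name $\tau_t\rs\gamma$ if this extends $\rho_u^+$,
and $\rho_u^+$ otherwise.

Suppose that $t$ is a limit. Let $\alpha_t=\sup_{u<t}\delta_{u+1}$, and choose a
branch $b_t$ with supremum $t$. The moves along $b_t$ form a play won by II, so
they come from a $\gamma$-bad triple. Let $p^t$ be the first component of this
triple, and put $p_t=p^t\rs[\alpha_t,\kappa)$. The names $\rho_u$ for $u<t$ have
a lower bound, by the definition of a tactic. Let $\rho_t$ name the least lower
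bound which forces $\alpha_t\in\dot S_\gamma$ if there is one, and the least
lower bound otherwise.

The conditions $p_t$ have disjoint domains. Since $\chi\ge\omega_2$ is regular,
$p_\infty=\bigcup_{t<\omega_1}p_t$ is a condition, and it extends each $p^t$.
Suppose that $p_\infty\in g$, and identify the names with their values. Fix a
limit ordinal $t$. We show by induction along $b_t$ that
\[
\rho_v=\tau_v\rs\gamma\qquad\text{for all }v\in b_t.
\]
Let $v=u+1$. We know that $\rho_{\pi(v)}=\tau_{\pi(v)}\rs\gamma$, so
$c_{\delta_v}=\rho_u^+\le\tau_{\pi(v)}\rs\gamma$. Since $p^t\in g$, the
condition $\tau_v$ answers $\delta_v$ over $\tau_{\pi(v)}$ at $\gamma$. Hence
$\tau_v\rs\gamma\le\rho_u^+$, as required.

Since $b_t$ is cofinal in $t$, clause~(2) of the definition of a bad triple now
shows that some lower bound of $\seq{\rho_u:u<t}$ forces
$\alpha_t\in\dot S_\gamma$. So $\rho_t$ forces this. The whole sequence
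$\seq{\rho_t:t<\omega_1}$ has a lower bound, which therefore forces that
$\dot S_\gamma$ includes the set of all the $\alpha_t$. This set is a closed
copy of $\omega_1$ and belongs to $W$, contrary to the choice of
$\dot S_\gamma$.
\end{proof}

\subsection{The Proof of Lemma~\ref{tactic}}

The case $\beta=0$ is trivial. Let $0<\beta\le\beta^*$, and fix a tactic and a
club $D_\gamma$ for each $\gamma<\beta$. Let $D$ be the set of limit ordinals
$\delta<\kappa$ such that $\delta\in D_\gamma$ whenever $\gamma<\beta$ and some
condition of $P$ forces $e(\gamma)<\delta$. By the chain condition, for each
$\nu$ there are fewer than $\kappa$ ordinals $\gamma$ for which
$e(\gamma)=\nu$ is possible. So $D$ is club.

\begin{defin}
A \emph{slot set} is a set $d\in V$ of order type $\chi$ which consists of
members of $D$ whose cofinality in $V$ is at least $\chi$. For $\gamma<\beta$, a
\emph{$\gamma$-block on $d$} is a descending sequence
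$\seq{\tau_\delta:\delta\in d}$ in $\cT_\gamma$, together with a last name
$\tau^*\in\cT_\gamma$, such that for every $\delta\in d$ we have
$\tau_\delta\in Z_\delta$ and it is forced that $\tau^*$ answers $\delta$ over
$\tau_\delta$ at $\gamma$.

For $r,s\in R_\beta$ we write $r\le_{\gamma,d}s$ if there is a $\gamma$-block
on $d$ with $r\rs\gamma\le(\tau^*)^g$ and $(\tau_{\min d})^g\le s\rs\gamma$.
\end{defin}

Each slot set and each block belongs to $W$, and for a given $d$ the relations
$\le_{\gamma,d}$ are definable in $W[g]$ from $g$ and $d$, uniformly in
$\gamma$. The point of a block is that no condition of $P$ can use all of its
slots.

\begin{lemma}\label{limit}
Let $\seq{r_i:i<\lambda}\in W[g]$ be a descending sequence in $R_\beta$, where
$\lambda\le\chi$ is a limit ordinal, and let $\alpha<\kappa$. Suppose that each
$\gamma\in\bigcup_i\dom r_i$ satisfies one of the following.
\begin{enumerate}
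\item $r_i(\gamma)$ is eventually constant.
\item $e(\gamma)<\alpha=\sup_i\max r_i(\gamma)$. For all $\nu<\alpha$ and
$i<\lambda$ there are $i'>i$, $\gamma'\ge\gamma$ and a slot set $d$ such that
$\nu<\min d$, $\sup d<\alpha$ and $r_{i'}\le_{\gamma',d}r_i$.
\end{enumerate}
Then the sequence has a lower bound in $R_\beta$.
\end{lemma}
\begin{proof}
Let $r(\gamma)$ be the closure of $\bigcup_ir_i(\gamma)$. We show by induction
on $\gamma\le\beta$ that $r\rs\gamma$ is a condition. The only thing to check is
that $r\rs\gamma$ forces $\alpha\notin\dot S_\gamma$, when $\gamma$ satisfies
clause~(2) and $\cf(\alpha)=\omega$. Suppose to the contrary that some
$r'\le r\rs\gamma$ forces $\alpha\in\dot S_\gamma$.

In $V[g]$ choose $i_0<i_1<\cdots$, ordinals $\gamma_n\ge\gamma$, slot sets $d_n$
and blocks witnessing $r_{i_{n+1}}\le_{\gamma_n,d_n}r_{i_n}$. Do this so that
$e(\gamma)<\min d_0$, $\sup d_n<\min d_{n+1}$ and $\sup_n\min d_n=\alpha$. Since
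$P$ is countably closed, the sequence of blocks is in $V$, and hence in $W$.
Let $\tau_n^*$ be the last name of the $n$th block. There is $p\in g$ which
forces that
\begin{itemize}
\item $e(\gamma)<\min d_0$,
\item for every $n$, the restriction to $\gamma$ of the first name of block
$n+1$ extends $\tau_n^*\rs\gamma$, and
\item some member of $R_\gamma$ below all of the $\tau^*_n\rs\gamma$ forces
$\alpha\in\dot S_\gamma$.
\end{itemize}
As $|p|<\chi$, we can choose $\delta_n\in d_n$ which is not used by $p$. Let
$\tau_n$ be the name in the $n$th block at $\delta_n$. Then $p$ forces
$\tau_{n+1}\rs\gamma\le\tau^*_n\rs\gamma$, so it forces that $\tau_{n+1}$
answers $\delta_n$ over $\tau_n$ at $\gamma$. Thus we have a $\gamma$-bad
triple. Moreover $\delta_n\in D_\gamma$ by the definition of $D$, and
$\cf(\delta_n)\ge\chi$ and $\tau_n\in Z_{\delta_n}$. This contradicts
lemma~\ref{nobad}.
\end{proof}

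\begin{lemma}\label{blocks}
Let $\rho\in\cT_\beta$, let $\nu<\kappa$, and let $\Theta\subseteq\beta$ have
size less than $\kappa$. There is a slot set $d$ above $\nu$ such that for every
$\gamma\in\Theta$ there is a $\gamma$-block on $d$ whose first member names
$\rho\rs\gamma$.
\end{lemma}
\begin{proof}
We build all the blocks together, by recursion on $\zeta\le\chi$. Let
$\tau_0^\gamma$ name $\rho\rs\gamma$. Given the names $\tau^\gamma_\zeta$ for
$\gamma\in\Theta$, where $\zeta<\chi$, choose $\delta_\zeta\in D$ of cofinality
$\chi$ above their ranks, above $\nu$ and above the earlier slots. Let
$\upsilon^\gamma_\zeta\in\cT_\gamma$ name a condition which answers
$\delta_\zeta$ over $\tau^\gamma_\zeta$ at $\gamma$. Put
$\tau^\gamma_{\zeta+1}=(\upsilon^\gamma_\zeta)^+$, using the tactic for
$\gamma$. At a limit $\zeta\le\chi$ let $\tau^\gamma_\zeta$ be a lower bound of
the earlier names $\upsilon^\gamma_{\zeta'}$. The last name of the block is
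$\tau^\gamma_\chi$.
\end{proof}

We can now define the tactic for $\beta$. Let $\rho\in\cT_\beta$, and let
$\eta_0\le\rho$ name an extension with nonempty domain. In $W[g]$ let
$\seq{\gamma_i:i<\chi}$ be the least enumeration, with repetitions allowed, of
that domain. Let $\Theta\in V$ be the set of all possible values of the
$\gamma_i$. Then $|\Theta|<\kappa$ by the chain condition. We define a
descending sequence $\seq{\eta_i:i\le\chi}$ in $\cT_\beta$, and slot sets $d_i$
for $i<\chi$.

Given $\eta_i$, apply lemma~\ref{blocks} to $\eta_i$ and $\Theta$ to get $d_i$,
above the ranks of $\rho$ and $\eta_i$ and above the supremum of the earlier
slot sets. Let $\eta_{i+1}$ name the least $r\le\eta_i$ such that
\begin{itemize}
\item $r\le_{\gamma_i,d_i}\eta_i$,
\item $r$ and $\eta_i$ have the same restriction to $[\gamma_i,\beta)$, and
\item $\max r(\gamma)>\sup d_i$ for all $\gamma\in\dom r\cap\gamma_i$.
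\end{itemize}
Such a condition is obtained by replacing $\eta_i\rs\gamma_i$ with the last
member of a $\gamma_i$-block on $d_i$, and then adding a large successor ordinal
at each coordinate below $\gamma_i$.

At a limit $i\le\chi$ we apply lemma~\ref{limit} with
$\alpha=\sup_{i'<i}\sup d_{i'}$. Each $\eta_{i'}$ has rank less than $\alpha$,
so it names a bounded subset of $\alpha\times\alpha$. Let $\gamma$ be in the
union of the domains. If $\gamma_{i'}\le\gamma$ for all large $i'<i$, then
$\gamma$ satisfies clause~(1). Otherwise $\gamma_{i'}>\gamma$ for cofinally many
$i'<i$, and $\gamma$ satisfies clause~(2). So it is forced that there is a lower
bound, and we let $\eta_i$ name the least one.

Finally, choose a successor ordinal $\nu(\rho)<\kappa$ above the rank of
$\eta_\chi$ and above the supremum of all the $d_i$. Let $\rho^+$ name the
result of adding $\nu(\rho)$ to every coordinate of $\eta_\chi$. Then it is
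forced that for every $\gamma\in\dom\rho$ there is a slot set $d$, lying between
$\rank\rho$ and $\nu(\rho)$, with $\rho^+\le_{\gamma,d}\rho$.

To see that this is a tactic, let $\seq{\rho_i:i<\lambda}$ be as in the
definition. If $i<i'$ then $\rho_{i'}$ names a condition in which $\nu(\rho_i)$
occurs, so $\nu(\rho_i)<\rank\rho_{i'}<\nu(\rho_{i'})$. Hence every $\gamma$ in
the union of the domains satisfies clause~(2) of lemma~\ref{limit}, with
$\alpha=\sup_i\nu(\rho_i)$. So it is forced that the sequence has a lower bound.
This completes the proof of lemma~\ref{tactic}, and of
theorem~\ref{fp-thm}.\qed

\subsection{Ordinal Definable Sets}

\begin{theorem}\label{hod-thm}
Suppose that $\chi^{<\chi}=\chi$. There is a generic extension of an inner
model, with the same bounded subsets of $\chi$ as $V$, in which ZFC holds,
$\kappa=\chi^+$, and every ordinal definable subset of $\kappa$ either belongs
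to the $\omega$-club filter or is disjoint from a member of it.
\end{theorem}

We need to enlarge $W$ so that it contains its own restriction of the
$\omega$-club filter $\cF$ of $V$. For sets $\Omega'$ and $A$, and a family $F$
of subsets of $\kappa$, define by recursion
\[
W_\xi(\Omega',A;F)=L(\Omega',A,\seq{U_\eta:\eta<\xi}),
\]
where $U_\eta$ is the set of subsets of $\kappa$ in $W_\eta(\Omega',A;F)$ which
include a member of $F$. We omit $F$ when it is $\cF$. Say that $F$
\emph{measures} a set if the set includes or is disjoint from a member of $F$,
and that $F$ measures a model if it measures all the subsets of $\kappa$ in that
model. The following observation is proved by induction.
\begin{itemize}
\item[$(**)$] If $F\subseteq\cF$ and $F$ measures $W_\eta(\Omega',A;F)$ for all
$\eta<\xi$, then $F$ and $\cF$ give the same sequence $\seq{U_\eta:\eta<\xi}$.
\end{itemize}
It applies to $F=j_E(\cF)$, and also to $F=j(\cF)$ for a limit embedding $j$.
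For the latter, note that an ordinal of cofinality $\omega$ which is closed
under $j$ is fixed by $j$, and so has cofinality $\omega$ in $N$.

\begin{lemma}\label{measure}
The filter $\cF$ measures $W_\xi({}^{\chi'}\kappa,A)$ for every infinite
cardinal $\chi'<\mu$, every $A\in V_\mu$ and every $\xi$.
\end{lemma}
\begin{proof}
Let $\xi$ be least such that the lemma fails for some $\chi'$ and $A$. In this
proof we use sections~1 and~2 with $\chi'$ in place of $\chi$, so that
$\Omega={}^{\chi'}\kappa$. Let $w_\eta=(\Omega,A,\seq{U_{\eta'}:\eta'<\eta})$,
and let $X\in L(w_\xi)$ be a subset of $\kappa$ which is not measured.

We first find a suitable definition of $X$. Let $B$ be the transitive closure of
$\Omega\cup\{A\}$. Choose $\theta\in\Gamma$ above $\xi$ such that
$\Gamma\cap\theta$ has order type $\theta$ and, for each $\eta\le\xi$, every
subset of $\kappa$ in $L(w_\eta)$ is in $L_\theta(w_\eta)$. By induction on
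$\eta$, every member of $L_\theta(w_\eta)$ is definable there from $w_\eta$,
ordinals and members of $B$. So the sets definable in $L_\theta(w_\xi)$ from
$w_\xi$ and members of $B\cup(\Gamma\cap\theta)$ form an elementary submodel.
Its collapse fixes subsets of $\kappa$, so by induction along the sequence
$\seq{U_\eta:\eta<\xi}$ it collapses onto $L_\theta(w_{\xi'})$ for some
$\xi'\le\xi$. By the minimality of $\xi$, the set $X$ is in no
$L_\theta(w_\eta)$ with $\eta<\xi$. The submodel therefore contains a subset of
$\kappa$ with the same property, and hence $\xi'=\xi$. As in
lemma~\ref{basic}(3), it follows that $X$ is definable in $L_\theta(w_\xi)$ from
$w_\xi$, members of $\Gamma$ and a finite sequence $z$ from $B$.

If $z$ is a seed of $E$, then the least failure of the lemma in $M_E$ is at
$j_E(\xi)\ge\xi$. By $(**)$ the set $w_\xi$ is the same in $M_E$, and $X$ is not
measured there. So $\xi$ is the least failure in $M_E$ as well. Passing to this
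ultrapower, we may assume that $z\in V_\mu$.

\begin{claim}
For every limit embedding $j$, the filter $j(\cF)$ measures
$W_\eta(\Omega,A;j(\cF))$ for all $\eta<\xi$.
\end{claim}

Let $j$ come from $\vec E$, and let $Q=Q(\vec E,\vec s)$ for any $\vec s$. Let
$A'\in H_\kappa$ be the triple consisting of $A$, $Q$ and a bijection between
$\mu$ and $V_\mu$. Put $W'_\eta=W_\eta({}^\mu\kappa,A')$. Choose $E$ of which
$A'$ is a seed. In $M_E$ the parameters $\mu$ and $A'$ are covered by the
statement of the lemma, which holds there below $j_E(\xi)\ge\xi$. By $(**)$ it
follows that $\cF$ measures $W'_\eta$ for all $\eta<\xi$.

Let $G\subseteq Q$ be generic over $V$, and let $\dot X'\in W'_\eta$, with
$\eta<\xi$, be a name for a subset of $\kappa$. Since $|Q|<\kappa$, densely many
conditions decide ``$\alpha\in\dot X'$'' in one and the same way for
stationarily many $\alpha\in\cof(\omega)$. For a given condition the set of such
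$\alpha$ is in $W'_\eta$, so it is in $\cF$. Thus $\cF\cap W'_\eta$ measures
$W'_\eta[G]$. Also $\Omega^G\in W'_0[G]$, since the sequences of functions in
its definition are coded by members of ${}^\mu\kappa$. So the recursion which
defines $W_\eta(\Omega^G,A;\cF)$ can be carried out in $W'_\eta[G]$, using
$\cF\cap W'_{\eta'}$ in place of $\cF$ at stage $\eta'$. We conclude that $Q$
forces that $\cF$ measures $W_\eta(\dot\Omega,A;\cF)$ for all $\eta<\xi$.
Applying $j$ and lemma~\ref{real} proves the claim, as $j(\xi)\ge\xi$.

By the claim and $(**)$, $\xi$ is the least ordinal such that $j(\cF)$ fails to
measure $W_\xi(\Omega,A;j(\cF))$, and $w_\xi$ is defined from $\Omega$, $A$ and
$j(\cF)$ by an absolute formula which does not depend on $j$. The other
parameters in the definition of $X$ are fixed by $j$. So there are a set $a$ and
an absolute formula $\phi$ such that, for every limit embedding $j$,
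\[
j(\mu)\in X\iff\phi(\Omega,j(a)).
\]

There are fewer than $\kappa$ types. So for each $n$ we can choose a set
$\mathcal E_n$ of extenders, all with the same value of
$\tp_n(E,\varnothing)$, such that the ordinals $j_E(\mu)$ for
$E\in\mathcal E_n$ are unbounded in $\kappa$. Here $\varnothing$ is regarded as
a seed. By the main lemma, the truth of ``$j(\mu)\in X$'' is the same for all
$\vec E\in\prod_n\mathcal E_n$. Now let $\alpha=M\cap\kappa<\kappa$ have
cofinality $\omega$, where $M$ is an elementary submodel of a large $H_\lambda$
containing $\seq{\mathcal E_n:n<\omega}$. Choose $E_n\in\mathcal E_n\cap M$ with
$\sup_nj_{E_n}(\mu)=\alpha$. Then $j_{E_n}(\mu)\le\mu_{n+1}\in M\cap\kappa$, so
$j(\mu)=\alpha$. The set of such $\alpha$ is in $\cF$. Hence $\cF$ measures $X$,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{hod-thm}]
Take $\Omega={}^\chi\kappa$ and $A=\varnothing$. The sets $U_\xi$ increase with
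$\xi$, so $U_{\xi+1}=U_\xi$ for some $\xi$. Let
$W^*=W_{\xi+1}(\Omega,\varnothing)$. Then $U=\cF\cap W^*$ belongs to $W^*$, and
by lemma~\ref{measure} it is an ultrafilter there. Every member of $W^*$ is
definable in $W^*$ from a fixed parameter, an ordinal and a member of $\Omega$.
So $W^*[g]$ satisfies ZFC, and in it $\chi^{<\chi}=\chi$ and $\kappa=\chi^+$.

If $\seq{A_\beta:\beta<\kappa}\in W^*[g]$ is a sequence from $U$, then its
diagonal intersection includes a member of $U$. Indeed, take a name which is
forced to be such a sequence, and let $A^*\in W^*$ be the set of $\alpha$ forced
to lie in $\bigcap_{\beta<\alpha}A_\beta$. In $V$ each $A_\beta$ has fewer than
$\kappa$ possible values, so $A^*\in\cF$. In particular, any intersection of
$\chi$ members of $U$ includes a member of $U$.

We force over $W^*[g]$ with a variant of the forcing of \cite{bh} which
diagonalizes $U$. A condition is a pair $(c,A)$, where $c$ is a closed bounded
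subset of $\kappa$ and $A\in U$. We put $(c',A')\le(c,A)$ if $c'$ end-extends
$c$, $A'\subseteq A$ and $(c'\setminus c)\cap\cof(\omega)\subseteq A$.

This forcing adds no $\chi$-sequences. Let $u_0$ be a condition and let $D_i$,
for $i<\chi$, be dense open sets. In $W^*[g]$ take a continuous chain
$\seq{M_\beta:\beta<\kappa}$ of elementary submodels of a large $H_\lambda$,
each of size $\chi$ and containing these objects, with
$\chi\cup\beta\subseteq M_\beta$ and ${}^{<\chi}M_\beta\subseteq M_{\beta+1}$.
By the last paragraph there are a club $C$ and a set $A^*\in U$ such that
$M_\beta\cap\kappa=\beta$ for $\beta\in C$, and $\beta\in\bigcap(U\cap M_\beta)$
for $\beta\in C\cap A^*$. The club $C$ includes a club of $V$, and
$A^*\in\cF$. So $V$ contains an increasing continuous sequence
$\seq{\beta_i:i\le\chi}$ in $C$ whose members of cofinality $\omega$ all lie in
$A^*$. This sequence belongs to $W$.

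Now choose a descending sequence of conditions $u_i=(c_i,A_i)$, with
$u_i\in M_{\beta_{i+1}}$ for $i<\chi$, such that $u_{i+1}\in D_i$ and
$\max c_{i+1}>\beta_{i+1}$. At a limit $i\le\chi$ all the earlier conditions lie
in $M_{\beta_i}$. So we get a lower bound by taking
$c_i=\bigcup_{i'<i}c_{i'}\cup\{\beta_i\}$ and $A_i\subseteq\bigcap_{i'<i}A_{i'}$.
If $i<\chi$ then this can be done in $M_{\beta_i+1}$. The condition $u_\chi$
lies in every $D_i$.

Let $c$ be the generic club. Any two conditions $(c_1,A_1)$ and $(c_2,A_2)$ have
extensions with isomorphic cones, namely $(c_1\cup\{\nu\},A_1\cap A_2)$ and
$(c_2\cup\{\nu\},A_1\cap A_2)$ for a large successor ordinal $\nu$. So a set
$X\subseteq\kappa$ which is ordinal definable in $W^*[g][c]$ is definable in
$W^*[g]$ from $U$ and ordinals. By the homogeneity of $P$ it belongs to $W^*$.
Hence either $X$ or its complement is in $U$, and includes a final segment of
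$c\cap\cof(\omega)$.
\end{proof}

\section{Open Problems}

The most immediate problem is to find the exact strength of these statements.
Our proofs need many different extenders with the same types. Gitik and
Mitchell \cite{gm} show that, in the core model, threads for generators below
$\alpha^{+n}$ are definable, and Mitchell \cite{mitchell} uses this to recover
such extenders inside the Chang model. This suggests that our hypothesis is
close to optimal.

\begin{quest}
Does $\FP(\omega_3)$ imply that for every $n<\omega$ there is an inner model
with a cardinal $\alpha$ which is $(\alpha+n)$-strong? Does the conclusion of
theorem~\ref{thmB}?
\end{quest}

The iteration in section~3 only destroys sets which contain no closed copy of
$\omega_1$. It gives no control over pairs of sets.

\begin{quest}
Is it consistent relative to a strong cardinal that any two stationary subsets
of $\omega_3\cap\cof(\omega)$ reflect together at a point of cofinality
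$\omega_1$?
\end{quest}

The clubs given by theorem~\ref{dichotomy} and lemma~\ref{measure} were found
outside the Chang model.

\begin{quest}
Under hypothesis {\rm(H)}, does $L({}^\chi\kappa)$ satisfy that its own
$\omega$-club filter on $\kappa$ is an ultrafilter?
\end{quest}

Finally, the matching of types in the main lemma depends on the iteration having
length $\omega$.

\begin{quest}
Suppose that every stationary subset of $\omega_4\cap\cof(\omega_1)$ reflects at
a point of cofinality $\omega_2$. Must there be an inner model with a Woodin
cardinal?
\end{quest}

\end{document}
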